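# The poisoning time and the transition point of the Ziff–Gulari–Barshad model on large lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the Ziff–Gulari–Barshad model takes to poison a large $L\times L$ lattice. Whenever large CO droplets grow, this time is $(2/\gamma+o(1))\ln L$, in mean and in probability, where $\gamma$ is the decay rate of one vacant pair in a CO-covered surface. Droplets grow exactly when one of a sequence of finite linear programs is feasible, which gives rigorous upper bounds converging to the threshold for growth. We verify this condition for all $p_{\rm CO}\ge 3/5$, and find $\gamma=p_{\rm CO}$ for $p_{\rm CO}\ge 4/5$. At no value of $p_{\rm CO}$ is the poisoning time independent of size.

## I. Introduction

A metastable phase ends when a droplet of the stable phase appears and grows. Without detailed balance there is no free energy from which to predict when this happens, and transition times are usually obtained by rare-event simulation, such as forward flux sampling [1] or trajectory stratification [2]. These methods treat one system size at a time, so the dependence on size has to be extrapolated.

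Adams, Ziff and Sander [3] developed forward flux sampling in time and applied it to the Ziff–Gulari–Barshad (ZGB) model of catalysis [4]. They measured the mean poisoning time $T$ for $L\le 96$, and identified the spinodal as the CO fraction at which $T$ does not depend on $L$. They located the transition point from the committor, and suggested that $T\approx e^{WL}$ near it.

Here we prove results for the same model as $L\to\infty$. We find $T$, with its leading constant, throughout the phase in which CO droplets grow. We characterize that phase by finite, checkable inequalities, and use them to lower the rigorous threshold for CO poisoning from $2/3$ to below $3/5$.

Section II defines the model and sketches the method. Section III presents the results, and Section IV discusses what remains open. Appendix A contains the longer proofs, and Appendix B treats a range in which $\gamma$ can be found exactly.

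## II. Model and Method

### A. The ZGB model

Each site of the square lattice is vacant or holds CO or O. The only parameter is the fraction $p=p_{\rm CO}\in(0,1)$ of adsorption attempts made by CO. Simulations show a reactive phase that ends in a first-order transition at $p_2\approx0.5256$ [5,6]. Evans and Miesch [7] studied this transition through the survival of vacant patches in a CO-covered surface. Nucleation was studied in [8], and for a variant with desorption in [9].

Much less has been proved. Grannan and Swindle [10] and Durrett and Swindle [11] established poisoning at high CO rates. The underlying balance between CO and O adsorption requires $p\ge2/3$ in the present units, and we know of no better rigorous threshold. The existence of the reactive phase is an open problem [12]. A logarithmic law for the extinction time is known for the subcritical contact process [13], but it rests on monotonicity and duality, which are not available here.

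### B. The dynamics

Time is measured in Monte Carlo steps, so trials occur at each site at rate 1. A trial at an occupied site does nothing. A trial at a vacant site $x$ proceeds as follows.

- With probability $p$, a CO lands on $x$.
- Otherwise a neighbor $y$ is chosen uniformly. If $y$ is vacant, one O lands on each of $x$ and $y$.
- A landing particle that has neighbors of the other species leaves with one of them, chosen uniformly. Otherwise it stays.

The process $\xi_t$ lives on the set $\Omega$ of configurations in which no CO touches an O. The only such configurations without vacancies are the two poisoned states $\xi^{\rm CO}$ and $\xi^{\rm O}$.

To prepare the system, we give the sites independent labels from any fixed law under which vacancies have positive probability. We then remove every particle that touches the other species. This covers the empty lattice, and also the initial law of [3] with an instantaneous burn-off. On the $L\times L$ torus, $\tau_L$ is the time at which the last vacancy disappears, and $T=E\tau_L$.

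We write $|x|$ for the $\ell^1$ norm, $B_r(x)$ for the ball of radius $r$ about $x$, and $B_r=B_r(0)$. The indicators that $x$ is vacant or holds CO are $n_x$ and $\chi_x$. Translation by $x$ is $\theta_x$, and the generator is $\mathcal L$. The positive constants $c,C$ may depend on $p$ and on the initial law, and may change from line to line.

### C. Droplets, steady states and certificates

The method compares three descriptions of the poisoning phase on $\mathbb Z^2$.

*Droplets.* For a speed $s>0$, let
$$\varepsilon(r)=\sup_\xi P_\xi\big(B_{st}\text{ is not entirely CO at some }t\ge0\big),$$
where the supremum is over configurations that are entirely CO on $B_r$. We say that *droplets grow* if $\varepsilon(r)=O(r^{-3})$ for some $s>0$. Let $\mathcal P$ be the set of such $p$, and define the transition point
$$p_c=\inf\{p:(p,1)\subset\mathcal P\}.$$
This formalizes the picture in [3] of a finite critical droplet above $p_2$.

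*Steady states.* A function is *local* if it depends on finitely many sites. Let $\mathcal A$ be the space of local functions that vanish at both poisoned states. A ball without vacancies is entirely CO or entirely O. Hence any $g\in\mathcal A$ depending only on $B_k$ satisfies
$$|g|\le\|g\|_\infty\sum_{|x|\le k}n_x.\tag{1}$$
Also, $\mathcal Lf\in\mathcal A$ for every local $f$.

A *steady state* is a translation-invariant measure $\mu$ on $\Omega\setminus\{\xi^{\rm CO},\xi^{\rm O}\}$ with $\mu(n_0)=1$ and $\mu(\mathcal Lg)=0$ for all $g\in\mathcal A$. Its total mass may be infinite, which allows for fronts summed over all their positions. Its *CO gain* is $v(\mu)=\mu(\mathcal L\chi_0)$. Every local $f$ differs from an affine function of $\chi_0$ by an element of $\mathcal A$, so
$$\mu(\mathcal Lf)=v(\mu)\,[f(\xi^{\rm CO})-f(\xi^{\rm O})].\tag{2}$$
A translation-invariant stationary distribution with vacancies gives, after normalization, a steady state with $v=0$.

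*Certificates.* A *gradient* is a function $\sum_{i=1,2}(g_i-\theta_{e_i}g_i)$ with $g_i\in\mathcal A$. For example, $n_x-n_0$ is a gradient. A *certificate* is a local function $f$ with $f(\xi^{\rm CO})=0$ and $f(\xi^{\rm O})=1$ such that, for some $\kappa>0$,
$$\mathcal Lf\le-\kappa\,n_0+\text{a gradient}.\tag{3}$$
If $f,g_1,g_2$ are required to depend only on $B_k$, finding a certificate is a finite linear program.

Weighted drift arguments for catalytic models go back to [10], and Steif and Sudbury [14] refined them with local scores in one dimension. Infinite translation-invariant measures were used for the contact process by Sturm and Swart [15]. Cho [16] bounds critical rates by closely related linear programs. What we add is that certificates capture the whole of $\mathcal P$, and that they lead to the sharp poisoning time.

## III. Results

Let $Q(t)$ be the probability that the process on $\mathbb Z^2$, started from two adjacent vacancies in an otherwise CO-covered surface, has not reached $\xi^{\rm CO}$ by time $t$.

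**Theorem 1 (poisoning time).** *Let $p\in\mathcal P$. The limit $\gamma=-\lim_{t\to\infty}t^{-1}\ln Q(t)$ exists, and $0<\gamma\le p$. As $L\to\infty$, the torus ends in $\xi^{\rm CO}$ with probability tending to one, and*
$$\frac{T}{\ln L}\to\frac2\gamma,\qquad \frac{\tau_L}{\ln L}\to\frac2\gamma\quad\text{in probability}.$$
*If $p\ge4/5$, then $\gamma=p$.*

The proof is in Appendices A and B. Thus one small patch determines the transition time of all large lattices to leading order, whatever the initial law. The form $e^{WL}$ fails at large $L$ for every $p\in\mathcal P$. Moreover $\tau_L/T\to1$, so poisoning of a large lattice cannot be described by a single rate.

The next bound needs no hypothesis on $p$. It applies in particular at the spinodal $p^*\approx0.5275$ reported in [3].

**Proposition 2.** *For every $p$, $\;T\ge\dfrac{2}{2-p}\ln L-C$.*

*Proof.* Fix $\lfloor L/2\rfloor^2$ pairwise non-adjacent sites, and let $m$ of them be labeled vacant. A vacancy $x$ persists at least until there is a trial at $x$, or an O$_2$ trial at a neighbor that chooses $x$. For non-adjacent sites, these waiting times are independent exponentials of rate $2-p$. Their maximum has mean at least $\ln(m+1)/(2-p)$. Since $m$ is binomial with mean of order $L^2$, we have $E\ln(m+1)\ge 2\ln L-C$. ∎

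A size-independent poisoning time can therefore hold only approximately, over a limited range of $L$. We turn next to the transition point.

**Theorem 3 (transition point).** *For each $p$ the following are equivalent:*

*(a) droplets grow;*

*(b) every steady state has $v(\mu)>0$;*

*(c) a certificate exists.*

*In that case $\varepsilon(r)\le Ce^{-cr}$ for a suitable speed. The set $\mathcal P$ is open. Let $\mathcal P_k$ be the set of $p$ for which the linear program on $B_k$ is feasible, and put $p^{(k)}=\inf\{p:(p,1)\subset\mathcal P_k\}$. Then $p^{(k)}\downarrow p_c$.*

The proof is in Appendix A. By (b), the law of Theorem 1 holds unless there is a steady state in which CO makes no net gain. By (c), this can be excluded by a finite calculation, and the simplest such calculation can be done by hand.

**Theorem 4.** *Every $p\ge3/5$ belongs to $\mathcal P$, and $p_c<3/5$.*

*Proof.* Let $f$ equal $0$, $7/12$ or $1$ according as the origin holds CO, is vacant or holds O, and consider $12\sum_x\theta_xf$. A landing CO lowers this sum by 7 if it stays and by 5 if it reacts. A landing O raises it by 5 if it stays and by 7 if it reacts.

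On a vacancy with $d$ vacant neighbors, CO lands at rate $p$ and O lands at rate $(1-p)d/2$. The two atoms of a dimer have no common neighbor, so their effects add. Let $a_x$ be the net rate of decrease due to landings on $x$. It is zero for occupied $x$, and for vacant $x$ it is as follows.

| Occupied neighbors | $d$ | $a_x$ | Minimum |
|---|---|---|---|
| none | $4$ | $7p-10(1-p)$ | $17p-10$ |
| O only | $\le3$ | $5p-\frac52(1-p)d$ | $\frac52(5p-3)$ |
| CO only | $\le3$ | $7p-\frac72(1-p)d$ | $\frac72(5p-3)$ |
| both | $\le2$ | $5p-\frac72(1-p)d$ | $12p-7$ |

Assigning each change to the landing site, rather than to the site that changes, only introduces a gradient. So $12\mathcal Lf=-a_0+$ a gradient. For $p>3/5$ all four minima are positive, and $f$ is a certificate.

At $p=3/5$ we have $a_0\ge0$, with strict inequality at every vacancy with $d\ne3$. Suppose that a steady state has $v(\mu)\le0$. By (2), $\mu(a_0)=12v(\mu)$, so every vacancy has $d=3$, $\mu$-almost everywhere.

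Let $g_x\in\mathcal A$ be the indicator that $x$ is a vacancy with $d\neq3$. Since $g_x=0$ almost everywhere, $\mathcal Lg_x$ is the rate at which $x$ becomes such a vacancy, and $\mu(\mathcal Lg_x)=0$ forces this rate to vanish. But a CO landing on a vacancy with $d=3$ either reacts, leaving it with $d=4$, or stays, leaving its vacant neighbors with $d=2$. This contradicts $\mu(n_0)=1$. Hence $3/5\in\mathcal P$, and $p_c<3/5$ because $\mathcal P$ is open. ∎

Giving a vacancy the value $1/2$ instead of $7/12$ reproduces the earlier threshold $2/3$.

## IV. Conclusions

Wherever CO droplets grow, the ZGB model poisons in time $(2/\gamma+o(1))\ln L$. This holds unconditionally for $p\ge3/5$, and for $p\ge4/5$ it reads $T\sim(2/p)\ln L$. The bound $3/5$ removes nearly half of the gap between $2/3$ and the numerical transition point.

We have not proved that $p_c$ equals the numerical value $0.5256$. In the window simulated in [3], Theorem 1 is therefore conditional on the growth of droplets, while Proposition 2 is not. We have no rate for the convergence of $p^{(k)}$, and near $p_c$ the logarithmic law may set in only for lattices far larger than $L=96$. The order of $T$ for $p\notin\mathcal P$ remains open.

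## Appendix A — Proofs of Theorems 1 and 3

### 1. Three elementary lemmas

We call a site *exposed* if it does not hold CO. A configuration is *finite* if it has finitely many exposed sites. We use repeatedly that a vacancy is filled at rate at most 2.

For $R\ge\max(10,600t)$ put $\beta(t,R)=(600t/R)^{R/5}$. With $R_t=\lceil600e^5(t+1)\rceil$, we have $\beta(t,R)\le e^{-R}$ for $R\ge R_t$.

**Lemma 1.** *(i) There is an event $Z_x(t,R)$, determined by the trials in $B_R(x)$ and of probability at least $1-\beta(t,R)$, on which the history of $x$ up to time $t$ depends only on these trials and on the initial state in $B_R(x)$.*

*(ii) If $U$ sites are exposed initially, the probability that a site farther than $R$ from all of them is exposed by time $t$ is at most $U\beta(t,R)$.*

*Proof.* A trial reads and changes only sites within distance 2. Either failure therefore requires a chain of trials at monotone times, at sites $x_1,x_2,\dots$ with $|x_1-x|\le2$ and $|x_{i+1}-x_i|\le4$, that leaves $B_{R-4}(x)$. In (ii), $x$ is one of the initially exposed sites.

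Stopped on leaving, the chain lies in $B_R(x)$ and has at least $k=\lceil R/5\rceil$ terms. As $|B_4|=41$, the expected number of chains with $k$ terms is at most $(41t)^k/k!\le\beta(t,R)$. ∎

**Lemma 2.** *Let $A$ be a connected set of $m$ sites, not entirely O. With probability at least $e^{-Cm^2}$, the set $A$ is entirely CO at time 1, and the only trials within distance 4 of $A$ until then are CO trials in $A$.*

*Proof.* Under CO trials, $A$ contains a vacancy until it is entirely CO. On $A$ and its neighbors, count vacancies once and O atoms twice. The count is at most $10m$, and each CO landing in $A$ lowers it by one.

Divide $[0,1]$ into $10m$ equal slots. In each slot, require that the only trial within distance 4 of $A$ be a CO trial at a prescribed site of $A$, vacant if possible. This has probability at least $(c/m)^{10m}$. ∎

**Lemma 3.** *Every finite configuration can be reached from a vacant pair in unit time with positive probability.*

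*Proof.* Suppose that there is no O, that $x,x'$ are adjacent vacancies, and that $y$ is a CO next to $x$. Let a dimer land on $x,x'$ and remove $y$. If the atom at $x'$ stays, remove it by a CO landing on $x$. Repeating this clears any box.

Next place the O atoms of the target in order of increasing first coordinate. To place one at $x$, land a dimer on $x,x+e_1$ and then a CO on $x+2e_1$. Finally, land CO on the vacancies where the target has CO. ∎

### 2. Proof of Theorem 3

**(b) implies (c).** Let $\mathcal E\subset\mathcal A$ be spanned by the gradients and by $\mathcal L\mathcal A$. For $g\in\mathcal A$ define
$$\Lambda(g)=\inf\{\lambda\in\mathbb R:\ g+e\le\lambda n_0\text{ for some }e\in\mathcal E\}.$$
This functional is sublinear, and $\Lambda<\infty$ by (1). Put $g_*=\mathcal L(1-\chi_0)$. If $\Lambda(g_*)<0$, then $1-\chi_0+g$ is a certificate for some $g\in\mathcal A$.

Otherwise $0\le\Lambda(g_*)\le\Lambda(g)+\Lambda(g_*-g)$ shows that $\Lambda$ is finite everywhere. By the Hahn–Banach theorem, there is a linear functional $\ell\le\Lambda$ with $\ell(g_*)=\Lambda(g_*)\ge0$. The bound $\ell\le\Lambda$ shows that $\ell$ is positive, vanishes on $\mathcal E$, and has $\ell(n_0)=1$.

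Now $\mathcal A$ is the space of locally constant, compactly supported functions on the locally compact, totally disconnected space $\Omega\setminus\{\xi^{\rm CO},\xi^{\rm O}\}$. Hence $\ell$ is integration against a measure. That measure is a steady state with $v=-\ell(g_*)\le0$, contrary to (b).

**(c) implies (a).** Let $w(x)=e^{-\eta|x|}$ with $0<\eta\le1$, and set
$$D_\eta=\sum_x w(x)\theta_xf,\qquad N_\eta=\sum_x w(x)n_x,\qquad U_\eta=\sum_x w(x)(1-\chi_x).$$
We claim that for all small $\eta$, with constants independent of $\eta$,
$$\mathcal LD_\eta\le-\tfrac\kappa2N_\eta,\qquad cU_\eta\le D_\eta\le CU_\eta.\tag{4}$$

Summation by parts and (1) bound the contribution of the gradient in (3) by $C\eta N_\eta$, which gives the first inequality. Since $f-(1-\chi_0)\in\mathcal A$, we also have $|D_\eta-U_\eta|\le C_1N_\eta$. This gives $D_\eta\le CU_\eta$.

It also gives $D_\eta\ge-C_1N_\eta$, so $\mathcal LD_\eta\le\frac{\kappa}{2C_1}D_\eta$ and
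$$E_\xi D_\eta(\xi_t)\le e^{\kappa t/(2C_1)}D_\eta(\xi).$$
As $D_\eta$ is bounded, $D_\eta(\xi)$ cannot be negative. Dynkin's formula then yields
$$D_\eta(\xi)\ge\frac\kappa2\int_0^\infty E_\xi N_\eta(\xi_t)\,dt\ge\frac\kappa2\int_0^\infty e^{-2t}N_\eta(\xi)\,dt=\frac\kappa4N_\eta(\xi).$$
Thus $U_\eta\le D_\eta+C_1N_\eta\le CD_\eta$, which proves (4).

Fix such an $\eta$, and let $\sigma$ be the first time that the origin is exposed. Before $\sigma$, a shortest path from $0$ to any O site $x$ contains a vacancy $y$, and $w(x)=w(y)w(x-y)$. So $U_\eta\le N_\eta\sum_zw(z)$, and (4) gives $\mathcal LD_\eta\le-c_1D_\eta$ for some $c_1>0$. Therefore
$$M_t=e^{c_1(t\wedge\sigma)}D_\eta(\xi_{t\wedge\sigma})$$
is a nonnegative supermartingale.

If $B_r$ is initially CO, then $M_0\le Cre^{-\eta r}$. Take $s=c_1/\eta$. The first time at which $B_{st}$ contains an exposed site is at most $\sigma$, and at that time $M_t\ge c$. Optional stopping gives $\varepsilon(r)\le Cre^{-\eta r}$.

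**(a) implies (b).** By (a) and Lemma 2, there is a $\delta>0$ with the following property. From any configuration in which the origin is not O, with probability at least $\delta$ the ball $B_{s(u-1)}$ is entirely CO at all times $u\ge1$.

Cut $[0,t]$ into windows of length $1+r/s$, with $r=\lceil t^{3/4}\rceil$. A window that starts with CO at the origin ends with $B_r$ entirely CO with probability at least $\delta$. After the first such window, the origin is ever exposed with probability at most $\varepsilon(r)$. Hence, uniformly in $\xi$,
$$P_\xi(t<\sigma<\infty)\le(1-\delta)^{\lfloor t/(1+r/s)\rfloor}+\varepsilon(r)\le Ct^{-9/4}.\tag{5}$$

Let $R=R_{t+1}+2$, and let primes refer to the process with trials only in $B_R$. The function
$$h(\xi)=\int_0^1P'_\xi(\text{the origin is CO throughout }[u,u+t])\,du$$
is local, with $h(\xi^{\rm CO})=1$ and $h(\xi^{\rm O})=0$. By the backward equation,
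$$\mathcal L'h=P'_\xi(\text{CO throughout }[1,t+1])-P'_\xi(\text{CO throughout }[0,t]).$$
Lemma 1 lets us replace $P'$ by $P$ with error $O(e^{-R})$. The difference is then at least $\delta$ if the origin is vacant, at least $0$ if it is O, and at least $-Ct^{-9/4}$ if it is CO, by (5).

The difference $\mathcal Lh-\mathcal L'h$ comes from trials at the $O(R)$ sites with $R<|x|\le R+4$. These leave $B_{R-2}$ unchanged, so by Lemma 1 the difference is $O(Re^{-R})$. Finally, $\mathcal Lh=0$ if $B_{R+4}$ has no vacancy. Altogether,
$$\mathcal Lh\ge\delta n_0-Ct^{-9/4}\sum_{|x|\le R+4}n_x.$$
By (2), every steady state has $v(\mu)\ge\delta-Ct^{-1/4}$, which is positive for large $t$.

**Openness and convergence.** Changing $p$ to $p'$ changes $\mathcal Lf$ by $(p'-p)g$ for a fixed $g\in\mathcal A$. By (1), this is at most $C|p'-p|n_0$ plus a gradient. So each $p\in\mathcal P$ lies in the interior of some $\mathcal P_k$. These sets increase with $k$, and hence each compact subset of $(p_c,1)$ lies in one of them. The single certificate in the proof of Theorem 4 covers $(3/5,1)$. Thus $p^{(k)}\downarrow p_c$. ∎

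### 3. Decay of a finite patch

From now on $p\in\mathcal P$. For finite configurations we may let $\eta\to0$ in (4), and we then drop the subscript. So $U$ counts exposed sites, $N$ counts vacancies, and $D$ is comparable to $U$. Let $\tau$ be the hitting time of $\xi^{\rm CO}$. Dynkin's inequality for the unbounded functions below follows by stopping when $U$ is large and applying Fatou's lemma.

Every row and every column that contains an exposed site contains a vacancy, so $N\ge\sqrt U$. The jumps of $D$ are bounded and occur at total rate at most $N$. For $\lambda>0$ and large $D$, Taylor's formula therefore gives
$$\mathcal Le^{\lambda\sqrt D}\le Ne^{\lambda\sqrt D}\Big(-\frac{\lambda\kappa}{4\sqrt D}+\frac{C_\lambda}{D}\Big)\le-c\lambda\,e^{\lambda\sqrt D},$$
with $c$ independent of $\lambda$. Fix $\lambda$ with $c\lambda\ge3$, and put $\Psi=e^{\lambda\sqrt D}$. Since $N$ is bounded when $D$ is bounded, there is a $K$ such that
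$$\mathcal L\Psi\le-3\Psi+C\,\mathbf 1\{D\le K\},\qquad\mathcal L\Psi^4\le-\Psi^4+C.\tag{6}$$

Call $\zeta$ *small* if $D(\zeta)\le K$. We take $K$ large enough that a single vacancy and a vacant pair are small. Let $q(t)$ be the supremum of $P_\zeta(\tau>t)$ over small $\zeta$.

*The decay rate of $q$.* Keeping one vacancy unfilled shows that
$$P_\zeta(\tau>t+u)\ge e^{-2u}P_\zeta(\tau>t).\tag{7}$$
The same inequality holds for $q$, and in particular $q(t)\ge e^{-2t}$. By (6), the hitting time $S$ of the small configurations satisfies $E_\zeta e^{3S}\le\Psi(\zeta)$. So for every finite $\zeta$,
$$P_\zeta(\tau>t)\le E_\zeta\,q\big((t-S)_+\big)\le q(t)E_\zeta e^{2S}\le\Psi(\zeta)q(t).\tag{8}$$

For small $\zeta$, apply (6) to the process killed at $\tau$, and then use (7):
$$E_\zeta[\Psi(\xi_t);\tau>t]\le e^{-3t}\Psi(\zeta)+C\int_0^te^{-3(t-u)}P_\zeta(\tau>u)\,du\le Cq(t).$$
With (8), this gives $q(t+u)\le Cq(t)q(u)$. By Fekete's lemma,
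$$q(t)=e^{-\gamma t+o(t)},\qquad \text{where }-\gamma=\inf_{t>0}t^{-1}\ln\big(Cq(t)\big).$$
By (4), $E_\zeta\tau\le2D(\zeta)/\kappa$. Hence $q(t)\to0$, and so $\gamma>0$. A single vacancy survives with probability $e^{-pt}$, so $\gamma\le p$.

*A vacant pair has the same rate.* Since $Q\le q$, only a lower bound on $Q$ is needed. Take a time $u$ and a small $\zeta$. Split the boundedly many exposed sites of $\zeta$ into groups, by linking sites at distance at most $2R_u+10$. Run each group alone in a CO background, using the same trials.

Let $H$ be the event that, by time $u$, some group has spread farther than $R_u$ or two groups still survive. Groups that do not spread that far use disjoint sets of trials, and the true process is their superposition. By Lemma 1(ii) and (8),
$$P(H)\le Ce^{-R_u}+Cq(u)^2\le Cq(u)^2.$$
By (6), $E_\zeta\Psi(\xi_u)^4\le C$ uniformly in $u$. Hölder's inequality then gives $E_\zeta[\Psi(\xi_u);H]\le Cq(u)^{3/2}$. Fix $u$ so large that this is at most $e^{-5\gamma u/4}$.

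Off $H$, the exposed set of $\xi_u$ has diameter at most $CR_u$, so up to translation there are finitely many possibilities. By Lemma 3, each of them survives a further time $t$ with probability at most $C_uQ(t+1)\le C_uQ(t)$. Using (8) on $H$, we obtain
$$q(t+u)\le C_uQ(t)+e^{-5\gamma u/4}q(t).$$

Iterate this $j=\lceil\alpha t/u\rceil$ times, for a fixed $\alpha>0$. Since $Q$ is decreasing,
$$q(t+ju)\le C'_uQ(t)+e^{-5\gamma\alpha t/4}q(t).$$
The left side is $e^{-\gamma(1+\alpha)t+o(t)}$, and the last term is exponentially smaller. So $Q(t)\ge e^{-\gamma(1+\alpha)t+o(t)}$. Letting $\alpha\to0$ proves $Q(t)=e^{-\gamma t+o(t)}$.

### 4. From a patch to the whole lattice

Let $\rho(t)$ be the probability that the origin of $\mathbb Z^2$ is exposed at time $t$, for the initial law of Section II B. We show that
$$\rho(t)=e^{-\gamma t+o(t)}.\tag{9}$$

First, $\rho(t)\to0$. Indeed, by Lemma 2 and spatial ergodicity, some translate of $B_r$ is almost surely entirely CO at time 1. Hence $\limsup\rho(t)\le\varepsilon(r)$ for every $r$.

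Let $G_x(u,M)$ be the event that $Z_x(u,M)$ occurs and $x$ holds CO at time $u$. It depends only on the labels and trials in $B_{M+1}(x)$, and it fails with probability at most $\rho(u)+\beta(u,M)$.

*Upper bound in (9).* Fix $\alpha\in(0,1)$, and choose $u$ and $M$ so that $G_x=G_x(u,M)$ fails with probability at most $\alpha^2$. Let $R=R_t$. Let $\zeta$ agree with $\xi_0$ on $B_R$, be vacant at distance $R+1$, and be CO elsewhere. Run it with the same trials. By Lemma 1(i), $\rho(t)$ is at most $e^{-R}$ plus the probability that this patch survives to time $t$.

For $x\in B_{R-M}$, the event $G_x$ implies that $x$ holds CO in $\zeta_u$. These events are independent along each sublattice of spacing $2M+3$. By Hoeffding's inequality, at most $2\alpha^2|B_R|$ of them fail, except with probability exponentially small in $R^2$.

By Lemma 1(ii), $\zeta_u$ is CO outside $B_{R+1+\alpha^2R}$, except with probability $CR^2\beta(u,\alpha^2R)$. For fixed $u$, this is smaller than any exponential in $t$. So, apart from an event of probability $o(e^{-2t})$, we have $U(\zeta_u)\le C\alpha^2t^2$ for large $t$, with $C$ independent of $\alpha$. Now (8) gives
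$$\rho(t)\le e^{C\alpha t}q(t-u)+o(e^{-2t}).$$
Since $\gamma<1$, letting $\alpha\to0$ yields the upper bound.

*Lower bound in (9).* Put $u=(\ln t)^2$, $r=R_u$ and $R=R_t$. Let $F$ be the event that $0$ and $e_1$ are labeled vacant and that no trial occurs in $B_2$ up to time $u$. Then $P(F)\ge ce^{-13u}$.

The events $G_x(u,r)$ with $r+3<|x|\le2R+1$ are jointly independent of $F$. By the upper bound just proved, each fails with probability $o(t^{-2})$. So with probability at least $ce^{-13u}$, at time $u$ the pair is vacant and $B_{2R+1}\setminus B_{r+3}$ is entirely CO.

On this event, replace everything outside $B_{2R+1}$ by CO. Apply Lemma 2 with $A=B_{r+4}\setminus\{0,e_1\}$. With probability at least $e^{-Cr^4}$, exactly the vacant pair remains one time unit later. The pair then survives to time $t$ with probability at least $Q(t)$.

By Lemma 1, except with probability $CR^2e^{-R}$, its descendants stay in $B_{R+1}$ and the replacement has no effect there. By translation invariance,
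$$|B_{R+1}|\,\rho(t)\ge ce^{-13u-Cr^4}Q(t)-CR^2e^{-R}=e^{-\gamma t+o(t)}.$$
This proves (9).

*The torus.* Take $t=a\ln L$, so that $R_t$ is much smaller than $L$. By Lemma 1(i) and (9), each site of the torus is exposed at time $t$ with probability $L^{-a\gamma+o(1)}$. If $a>2/\gamma$, then
$$P(\xi_t\ne\xi^{\rm CO})\le L^{2-a\gamma+o(1)}\to0.\tag{10}$$

If $a<2/\gamma$, take $L^{2-o(1)}$ sites at mutual distance at least $2R_t+3$. The events "$x$ is exposed at time $t$ and $Z_x(t,R_t)$ occurs" are independent for these sites, and each has probability $L^{-a\gamma+o(1)}$. So one of them occurs with probability tending to one. By (10), the probability of ending in $\xi^{\rm O}$ tends to zero, and hence $P(\tau_L>t)\to1$. This proves convergence in probability, and $\liminf T/\ln L\ge2/\gamma$.

For the mean, sum (3) over a large torus. The sum of the translates of $f$ is $O(L^2)$, and its drift is at most $-\kappa$ until $\tau_L$. So $E_\xi\tau_L\le CL^2$ from every configuration. For $a>2/\gamma$, the Markov property gives
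$$T\le a\ln L+\tfrac5\gamma(\ln L)\,P(\tau_L>a\ln L)+CL^2\,P\big(\tau_L>\tfrac5\gamma\ln L\big).$$
The last two terms tend to zero by (10). This proves Theorem 1, apart from the value of $\gamma$ for $p\ge4/5$. ∎

## Appendix B — An exactly solvable range

Let $p\ge4/5$, so that $(1-p)/2\le p/8$. For a finite configuration, let $G$ be the number of vacancies plus twice the number of O atoms. Let $b$ be the number of bonds joining a vacant and an occupied site, so that there are $2N-b/2$ vacant pairs.

Whether or not a reaction follows, a CO landing lowers $G$ by 1 and a dimer landing raises it by 2. These occur at rates $pN$ and $\frac12(1-p)(2N-b/2)$. For $\psi=(3/2)^{G-1}-1$ and $G\ge2$, it follows that
$$\mathcal L\psi\le p\left(\tfrac32\right)^{G-1}\Big[-\frac N3+\frac5{32}\Big(2N-\frac b2\Big)\Big]=-p\left(\tfrac32\right)^{G-1}\frac{4N+15b}{192}.$$
Thus $\mathcal L\psi\le-p\psi$, provided that
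$$4N+15b\ge192\big[1-(2/3)^{G-1}\big].\tag{11}$$

Each row or column that contains a vacancy contributes at least 2 to $b$, so $b\ge2\lceil2\sqrt N\rceil$. If an O is present, there are vacancies on both sides of it in its row and in its column, so $N\ge4$ and $b\ge12$. The same two bounds hold if $N\ge7$. In both cases the left side of (11) is at least 196. In the remaining cases $G=N$, and (11) is checked in the following table.

| $N$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Lower bound on $b$ | 6 | 8 | 8 | 10 | 10 |
| Lower bound on the left side | 98 | 132 | 136 | 170 | 174 |
| Right side, rounded up | 64 | 107 | 136 | 155 | 167 |

Start from a vacant pair, for which $\psi=1/2$, and let $S_1$ be the first time that $G=1$. Stopped at $S_1$, the process $e^{pt}\psi(\xi_t)$ is a nonnegative supermartingale. Since $\psi\ge1/2$ before $S_1$, we get $P(S_1>t)\le e^{-pt}$.

At time $S_1$ a single vacancy remains, and it is filled at rate $p$. Hence $Q(t)\le(1+pt)e^{-pt}$, so $\gamma\ge p$. Together with $\gamma\le p$, this gives $\gamma=p$. ∎
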